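\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand\bp{\begin{proof}}
\newcommand\ep{\end{proof}}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\CO{\mathcal{O}}
\newcommand\TT{\mathcal{T}}
\newcommand\hh{\mathrm{h}}
\newcommand\II{\mathrm{I}}
\newcommand\DD{\mathrm{D}}
\newcommand\bs{\backslash}

\begin{document}

\title[Quantization of subcritical temperatures]{Quantization of subcritical temperatures for LCM semigroup C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

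\begin{abstract}
Let $S$ be a right and left LCM semigroup with $d$ generators, for example, a finitely generated positive cone of a quasi-lattice ordered group. A homomorphism $N\colon S\to[1,+\infty)$ with trivial kernel defines a dynamics on $C^*(S)$, which has a KMS$_\beta$-state for every $\beta$ not smaller than the abscissa of convergence $\beta_c$ of the $\zeta$-function of $N$. Answering a question of Bruce, Laca, Ramagge and Sims, we show that KMS$_\beta$-states can also exist for $0<\beta<\beta_c$. Our main result is that such inverse temperatures are always quantized: there is $b>0$ such that they all belong to the progression $\beta_c-b,\dots,\beta_c-(d-1)b$. The result fails if either finite generation or the left LCM property is omitted. The proof is based on entropy inequalities for least common multiples of random elements.
\end{abstract}


\maketitle

\section{Introduction}

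The first question about the equilibrium states of a C$^*$-dynamical system is at which temperatures they exist. Consider the C$^*$-algebra $C^*(S)$ of a right LCM semigroup, with the dynamics $\sigma^N$ defined by a homomorphism $N\colon S\to[1,+\infty)$. Neshveyev and Stammeier~\cite{NS}, following~\cite{ALN}, showed that a KMS$_\beta$-state exists exactly when $N^\beta$ satisfies an infinite system of inclusion-exclusion inequalities. When $N$ has trivial kernel, these inequalities hold for $\beta\ge\beta_c$, where $\beta_c$ is the abscissa of convergence of
$$
\zeta_N(\beta)=\sum_{s\in S}N(s)^{-\beta}.
$$
The difficulty is to understand their solutions in the \emph{subcritical} interval $0<\beta<\beta_c$.

For semigroups with infinitely many generators such solutions are common. For the multiplicative semigroup $\N$ with $N(n)=n$ they fill the whole interval. For finitely generated semigroups the situation has been much less clear. Bruce, Laca, Ramagge and Sims~\cite{BLRS} proved that for a finitely generated quasi-lattice ordered monoid a subcritical state can occur only at a root of the clique polynomial, and they left open whether it ever does. There are no such states for right-angled Artin monoids~\cite{ALN}. For braid monoids Gazdag, Laca and Larsen~\cite{GLL} found a gap in the set of inverse temperatures, which separates off the point $\beta=0$. See also~\cite{AGJM} for a probabilistic study of the corresponding measures for Artin--Tits monoids.

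We will show that subcritical states do exist, and that their position obeys a general law. Assume that $S$ is both right and left LCM. This class contains all Artin--Tits monoids, all Garside monoids and the finitely generated monoids considered in~\cite{BLRS}. If $S$ has $d$ generators and $N$ has trivial kernel, then by our main result, Theorem~\ref{thm:main}, there is $b>0$ such that every inverse temperature admitting a KMS-state lies in
\begin{equation}\label{eq:main}
\{0\}\cup\{\beta_c-(d-1)b,\ \dots,\ \beta_c-2b,\ \beta_c-b\}\cup[\beta_c,+\infty).
\end{equation}
Thus, although the values of $N$ on the generators can be arbitrary real numbers compatible with the relations, the distances from any two subcritical points to $\beta_c$ have the same ratio as two positive integers smaller than $d$.

A half-line preceded by an arithmetic progression is familiar from harmonic analysis as the Wallach set of a symmetric cone, see~\cite{FK}. There it comes from an explicit factorization of the gamma function of the cone. No such formula is available for a general semigroup. Instead, we show that the mere existence of a subcritical state forces long random elements of $S$ to behave like points of a projective space, with least common multiples in the role of linear spans. The number $b$ is the growth rate of a line, and the span of $k$ independent points has growth rate $(k-1)b$. The random set of elements defined by a KMS$_\beta$-state has growth rate $\beta_c-\beta$, and it turns out to behave like such a span.

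\smallskip

The paper is arranged as follows. In Section~\ref{sec:prelim} we recall how KMS-states are described by measures on the space of filters, and isolate the two consequences of our hypotheses that are used later. One is a cancellation property of commutative squares. The other is that $S$ has finite \emph{breadth}, and the main theorem is proved under this assumption, which is weaker than finite generation.

\smallskip

In Section~\ref{sec:buildings} we answer the question from~\cite{BLRS}. By Theorem~\ref{thm:buildings}, for every $n\ge3$ the Wallach set $\{0,1,\dots,n-2\}\cup[n-1,+\infty)$ is the set of inverse temperatures of a finitely generated lattice ordered monoid. The monoids come from the groups of Cartwright and Steger~\cite{CS} acting on affine buildings. That buildings of type $\tilde A$ give rise to lattice orders and Garside groups is known from the work of Hirai~\cite{Hir} and Haettel and Huang~\cite{HH}.

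\smallskip

In Section~\ref{sec:frames} we introduce \emph{frames}, the families of random elements that play the role of independent points, and prove an additivity formula for their entropy. In Section~\ref{sec:filters} we show how a subcritical state produces frames. The use of Shannon entropy and conditionally independent copies is modelled on the entropy calculus of additive combinatorics~\cite{Tao}. The principle that extremal counting forces projective geometry is familiar from the Elekes--Szab\'o problem~\cite{BB}. We do not use any results from these two papers.

\smallskip

Section~\ref{sec:main} contains the proof of the main theorem. It ends with two examples. The first shows that the progression in~\eqref{eq:main} need not pass through $0$. The second, built from the partition lattices studied by Hopkins~\cite{Hop}, shows that quantization fails for finitely generated semigroups that are only right LCM.

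\smallskip

Some questions are left open. We do not determine exactly which subsets of the progression can occur, and we do not consider homomorphisms $N$ with nontrivial kernel.

\section{LCM semigroups and their filters}\label{sec:prelim}

All semigroups have an identity $e$. Recall that $S$ is \emph{right LCM} if it is left cancellative and every nonempty intersection $sS\cap tS$ is a principal right ideal. We call $S$ an \emph{LCM semigroup} if both $S$ and its opposite are right LCM.

As in~\cite{NS}, a \emph{scale} is a homomorphism $N\colon S\to[1,+\infty)$. It defines a dynamics by $\sigma^N_t(v_s)=N(s)^{it}v_s$, where $v_s$ are the canonical isometries generating $C^*(S)$. We call $N$ \emph{proper} if $N^{-1}(1)=\{e\}$ and $\beta_c<+\infty$. The second condition follows from the first if $S$ is finitely generated. We only consider proper scales and put
$$
\ell:=\log N.
$$
The sets $\{s\mid\ell(s)\le R\}$ are then finite, and $S$ has no nontrivial invertible elements.

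Write $s\le t$, and call $s$ a \emph{prefix} of $t$, if $t\in sS$. Two elements with a common upper bound have a least one, $s\vee t$. Any two elements have a greatest common prefix $s\wedge t$, namely, the join of their finitely many common prefixes. Left multiplication preserves $\vee$ and $\wedge$. We define $s\bs t$ by $s(s\bs t)=s\vee t$. Then
\begin{equation}\label{eq:residual}
s\bs(t\vee u)=(s\bs t)\vee(s\bs u)\quad\text{and}\quad(s\vee t)\bs u=(s\bs t)\bs(s\bs u).
\end{equation}

A \emph{filter} is a nonempty set $\chi\subset S$ that contains all prefixes of its elements and a common upper bound of any two of them. The filters form a compact metrizable space $\Omega$, which is the unit space of the groupoid of $S$ used in~\cite{NS}. For $s\in S$, the map
$$
\chi\mapsto s^{-1}\chi:=\{t\mid st\in\chi\}
$$
is a homeomorphism of $Z_s:=\{\chi\mid s\in\chi\}$ onto $\Omega$. We denote its inverse by $\chi\mapsto s\chi$.

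Let $\TT(S,N)$ be the set of $\beta\ge0$ for which $C^*(S)$ has a $\sigma^N$-KMS$_\beta$-state. By~\cite[Proposition~3.8]{NS} and its proof, for a right LCM semigroup we have $\beta\in\TT(S,N)$ if and only if there is a probability measure $\mu_\beta$ on $\Omega$ such that
\begin{equation}\label{eq:mu}
\mu_\beta(Z_s)=N(s)^{-\beta}\quad\text{for all}\ \ s\in S.
\end{equation}
This measure is unique, and $\mu_\beta(sA)=N(s)^{-\beta}\mu_\beta(A)$ for all Borel sets $A\subset\Omega$. For $\beta>0$ the KMS$_\beta$-state is unique as well, by~\cite[Lemma~5.5]{NS}, so the set $\TT(S,N)$ tells us everything about the equilibrium states at positive $\beta$. It contains $[\beta_c,+\infty)$: for $\beta>\beta_c$ we assign the mass $N(s)^{-\beta}/\zeta_N(\beta)$ to the filter of prefixes of $s$, and for $\beta=\beta_c$ we pass to the limit.

\begin{remark}\label{rem:QL}
Let $(G,S)$ be a quasi-lattice ordered group~\cite{Nica}, so that for the order $g\le h\Leftrightarrow g^{-1}h\in S$ any two elements of $G$ with a common upper bound have a least one. If $S$ has a proper scale, then $S$ is an LCM semigroup. Indeed, $g\in Sp\cap Sq$ if and only if $g^{-1}\le p^{-1}$ and $g^{-1}\le q^{-1}$. Choose such a $g$ with $N(g)$ minimal. For any $h\in Sp\cap Sq$, the element $(g^{-1}\vee h^{-1})^{-1}$ lies in $Sp\cap Sq$ and is a right divisor of $g$ and of $h$. By minimality it equals $g$, so $Sp\cap Sq=Sg$.
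\end{remark}

The left LCM property will be used through the following lemma.

\begin{lemma}\label{lem:square}
Let $S$ be an LCM semigroup with a proper scale. If $sp=tq$, then $s=(s\wedge t)s_0$ and $t=(s\wedge t)t_0$, where $s_0$ and $t_0$ depend only on $p$ and $q$.
\end{lemma}

\bp
Let $s_0p=t_0q$ be the generator of $Sp\cap Sq$. Then $s_0\wedge t_0=e$, as otherwise we could cancel this prefix and get an element of $Sp\cap Sq$ with a smaller value of $N$. Write $sp=gs_0p$. By right cancellation, $s=gs_0$ and $t=gt_0$, whence $s\wedge t=g$.
\ep

We say that $S$ has \emph{breadth at most $d$} if among any $d+1$ elements with a common upper bound there is one that is a prefix of the join of the others.

\begin{lemma}\label{lem:breadth}
If an LCM semigroup with a proper scale is generated by $d$ elements, then it has breadth at most $d$.
\end{lemma}

\bp
Let $t=s_0\vee\dots\vee s_d$ and $t_i=\bigvee_{j\ne i}s_j$. If $t_i\ne t$ for all $i$, then $t=t_iu_ia_i$ for some $u_i\in S$ and some generators $a_i\ne e$. There are $i\ne j$ such that $a_i=a_j$, and then $t_iu_i=t_ju_j$. This proper prefix of $t$ is an upper bound of $t_i\vee t_j=t$, which is impossible.
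\ep

\section{Subcritical states from buildings}\label{sec:buildings}

Let $q$ be a prime power, $n\ge3$, $\mathbb K=\mathbb F_q((X))$ and $\CO=\mathbb F_q[[X]]$. By a theorem of Cartwright and Steger~\cite{CS}, there is a subgroup $\Gamma\subset\operatorname{PGL}_n(\mathbb K)$ that acts simply transitively on the homothety classes of $\CO$-lattices in $\mathbb K^n$. Let $G$ be the quotient by the scalar matrices $\CO^*$ of the preimage of $\Gamma$ in $\operatorname{GL}_n(\mathbb K)$. Then $G$ acts simply transitively on the lattices themselves. With $\Lambda=\CO^n$, put
$$
S:=\{g\in G\mid g\Lambda\supset\Lambda\}\quad\text{and}\quad N(g):=[g\Lambda:\Lambda].
$$
We have $g^{-1}h\in S$ if and only if $g\Lambda\subset h\Lambda$. Hence $(G,S)$ is lattice ordered, the join corresponding to the sum of lattices. By looking at composition series we see that $S$ is generated by the finitely many elements $g$ with $N(g)=q$. So $N$ is a proper scale and $S$ is an LCM semigroup.

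\begin{thm}\label{thm:buildings}
For this pair $(S,N)$ we have $\beta_c=n-1$ and
$$
\TT(S,N)=\{0,1,\dots,n-2\}\cup[n-1,+\infty).
$$
\end{thm}

\bp
The usual count of lattices by their Hermite normal form gives
$$
\zeta_N(\beta)=\prod^{n-1}_{i=0}(1-q^{i-\beta})^{-1},
$$
so $\beta_c=n-1$.

Let $k\ge0$ be an integer. Choose $A\in\operatorname{Hom}_\CO(\Lambda,\CO^k)$ according to the Haar measure and extend it to a linear map $\mathbb K^n\to\mathbb K^k$. The set $\chi=\{g\in S\mid Ag\Lambda\subset\CO^k\}$ is a filter. It contains $g$ if and only if $A$ lies in the subgroup $\operatorname{Hom}_\CO(g\Lambda,\CO^k)$, which has index $N(g)^k$. Therefore the law of $\chi$ satisfies~\eqref{eq:mu} for $\beta=k$.

Assume now that $\beta\in\TT(S,N)$. For $j\le n$, take $g\in S$ such that $g\Lambda/\Lambda\cong(\CO/X\CO)^j$. The prefixes of $g$ form the lattice of subspaces of $\mathbb F_q^j$. By M\"obius inversion and the $q$-binomial theorem, the set of filters containing no nontrivial prefix of $g$ has measure
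$$
\sum^j_{i=0}(-1)^iq^{i(i-1)/2}\binom{j}{i}_q\,q^{-i\beta}=\prod^{j-1}_{i=0}(1-q^{i-\beta}).
$$
If $k<\beta<k+1$ for an integer $0\le k\le n-2$, this number is negative for $j=k+2$, so such $\beta$ cannot occur.
\ep

For $n=2$, measures of the same kind on singular matrices appear in the analysis of the Connes--Marcolli system at $\beta=1$, see~\cite{LLN}.

\begin{remark}
Replacing $N$ by $N^{1/b}$ multiplies the set of inverse temperatures by $b$. By~\eqref{eq:mu}, the set of inverse temperatures of a direct product is the intersection of those of the factors. Hence all finite intersections of dilates of the sets in Theorem~\ref{thm:buildings} are realized by finitely generated lattice ordered monoids.
\end{remark}

\section{Entropy and frames}\label{sec:frames}

\emph{From now on, until the examples at the end of the paper, $S$ is an LCM semigroup and $N$ is a proper scale with $c:=\beta_c>0$.}

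\smallskip

Since $c$ is the abscissa of convergence of $\zeta_N$, we can fix numbers $R_n\to+\infty$ such that
\begin{equation}\label{eq:Rn}
R_n^{-1}\log\#\{s\in S\mid\ell(s)\le R_n\}\to c.
\end{equation}
We also fix a free ultrafilter $\omega$ on $\N$. By a \emph{variable} we mean a sequence $X=(X_n)_n$ of random variables, each taking finitely many values, with Shannon entropies $H(X_n)=O(R_n)$. We put
$$
\hh(X)=\lim_\omega\frac{H(X_n)}{R_n},
$$
and in the same way we define the normalized conditional entropy $\hh(X\mid Y)$ and mutual information $\II(X;Y\mid Z)$. Here $Y$ and $Z$ may be sequences of random variables with values in arbitrary standard Borel spaces. All linear identities and inequalities for entropy, for which we refer to~\cite{Gray}, pass to the limit. We say that $Y$ \emph{almost determines} $X$ if $\hh(X\mid Y)=0$.

Operations and relations are understood termwise and almost surely, and the probability spaces are enlarged whenever needed. A \emph{copy of $X$ over $W$} is a variable $X^*$ such that $(X^*,W)$ has the same law as $(X,W)$, and $X^*$ is conditionally independent, given $W$, of everything defined before.

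A \emph{random element} is a variable $s$ with values in $S$ such that $\E\,\ell(s_n)=O(R_n)$. Its \emph{length} is
$$
|s|:=\lim_\omega\frac{\E\,\ell(s_n)}{R_n},
$$
and $s$ is \emph{negligible} if $|s|=0$. We stress that a prefix of $s$ means any random element $w\le s$; it need not be a function of $s$. For every $\gamma>c$ the Gibbs inequality gives $H(s_n)\le\gamma\,\E\,\ell(s_n)+\log\zeta_N(\gamma)$. Hence
\begin{equation}\label{eq:Gibbs}
\hh(s)\le c|s|.
\end{equation}
We call a family $(s_1,\dots,s_k)$ of random elements \emph{generic} if
$$
\hh(s_1,\dots,s_k)=c(|s_1|+\dots+|s_k|).
$$
By~\eqref{eq:Gibbs} and subadditivity, subfamilies of a generic family are generic, and disjoint subfamilies have zero mutual information.

\begin{lemma}\label{lem:generic}
If $s$ is generic and $s=uv$, then $(u,v)$ is generic and is almost determined by~$s$. If $(s,t)$ is generic, then $s\wedge t$ is negligible.
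\end{lemma}

\bp
The first claim follows from $c|s|=\hh(s)\le\hh(u,v)\le c(|u|+|v|)=c|s|$. It implies that $g=s\wedge t$ satisfies $c|g|=\hh(g)\le\II(s;t)+\hh(g\mid s)+\hh(g\mid t)=0$.
\ep

Consider a family $\mathbf s=(s_1,\dots,s_k)$ whose join exists and is a random element. For $F\subset[k]:=\{1,\dots,k\}$ put $s_F=\bigvee_{i\in F}s_i$. We think of these elements as the vertices of a cube, with \emph{edges} $s_F\bs s_i$ for $i\notin F$. The \emph{top edges} are
$$
r_i:=s_{[k]\setminus\{i\}}\bs s_i,
$$
and the \emph{corners} are the elements $(s_F\bs s_i)\wedge(s_F\bs s_j)$ for distinct $i,j\notin F$. We call $\mathbf s$ a \emph{frame} if it is generic, $|s_F|=\sum_{i\in F}|s_i|$ for all $F$, and all corners are negligible. Subfamilies of frames are clearly frames.

\begin{lemma}\label{lem:top}
If all corners of $\mathbf s$ are negligible, then the top edges almost determine $\mathbf s$. If $\mathbf s$ is a frame, then the family of top edges is generic and, for every $F\subset[k]$, the family $(s_F\bs s_i)_{i\notin F}$ is a frame with top edges $(r_i)_{i\notin F}$.
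\end{lemma}

\bp
For distinct $i,j\notin F$ we have
$$
(s_F\bs s_i)(s_{F\cup\{i\}}\bs s_j)=(s_F\bs s_j)(s_{F\cup\{j\}}\bs s_i).
$$
By Lemma~\ref{lem:square}, the first factors on the two sides are determined by the second factors and a corner, and a negligible corner has zero entropy. By downward induction on the size of $F$, the top edges almost determine all edges, including the elements $s_i$.

In a frame we have $|r_i|=|s_i|$, so the first claim shows that $(r_1,\dots,r_k)$ is generic. By~\eqref{eq:residual}, the cube of $(s_F\bs s_i)_{i\notin F}$ is a translate of the face of the cube of $\mathbf s$ lying above $s_F$. So this family has additive lengths and negligible corners. It is generic, because it determines the generic family $(r_i)_{i\notin F}$, which has the same total length.
\ep

The next lemma says that frames are the extremals of an inequality. A subcritical state will provide the opposite inequality.

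\begin{lemma}\label{lem:extremal}
Let $0<\beta<c$. Assume that either $k=2$, or $k\ge3$, all proper subfamilies of $\mathbf s$ are frames and all corners of $\mathbf s$ are negligible. Then
$$
\hh(\mathbf s)-\beta|s_{[k]}|\le(c-\beta)(|s_1|+\dots+|s_k|),
$$
and equality implies that $\mathbf s$ is a frame.
\end{lemma}

\bp
Put $\Sigma=\sum_i|s_i|$. Assume first that $k=2$ and let $g=s_1\wedge s_2$. The pair is determined by $g$, $g^{-1}s_1$ and $g^{-1}s_2$, so $\hh(\mathbf s)\le c(\Sigma-|g|)$. By Lemma~\ref{lem:square} it is also determined by $g$, $r_1$ and $r_2$, so
\begin{equation}\label{eq:pair}
\hh(s_1,s_2)\le c\,(2|s_1\vee s_2|-|s_1|-|s_2|+|s_1\wedge s_2|).
\end{equation}
The average of the two bounds is $\hh(\mathbf s)\le c|s_1\vee s_2|$. Therefore
$$
\hh(\mathbf s)-\beta|s_1\vee s_2|\le(1-\beta/c)\,\hh(\mathbf s)\le(c-\beta)\Sigma.
$$
Equality forces $\hh(\mathbf s)=c\Sigma=c|s_1\vee s_2|$ and $|g|=0$.

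For $k\ge3$, put $\varepsilon=|s_{[k]}|-\Sigma$. Then $|r_i|=|s_i|+\varepsilon$, so by~\eqref{eq:Gibbs} and Lemma~\ref{lem:top} we have $\hh(\mathbf s)\le c\Sigma+\min\{0,kc\varepsilon\}$. Hence
$$
\hh(\mathbf s)-\beta|s_{[k]}|\le(c-\beta)\Sigma+\min\{0,kc\varepsilon\}-\beta\varepsilon.
$$
The sum of the last two terms is negative unless $\varepsilon=0$. So equality forces $\varepsilon=0$ and $\hh(\mathbf s)=c\Sigma$.
\ep

We define the \emph{multiplicity} of a frame $(x,y)$ by
$$
m(x,y):=\hh(y\mid x,x\vee y).
$$
As $(x,y)$ is generic, and $x\bs y$ is generic of length $|y|$ by Lemma~\ref{lem:top}, we can also write
\begin{equation}\label{eq:m}
m(x,y)=c(|x|+|y|)-\hh(x,x\bs y)=\II(x;x\bs y).
\end{equation}
In the setting of Section~\ref{sec:buildings} one should think of $x$ and $y$ as two points of a projective space over a ring $\CO/X^j\CO$. Then $m(x,y)$ measures the number of points on the line through them.

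\begin{proposition}\label{prop:additive}
For every frame $(x_1,\dots,x_k,y)$ we have
$$
\hh(y\mid x_1,\dots,x_k,\,x_{[k]}\vee y)=\sum^k_{i=1}m(x_i,y).
$$
\end{proposition}

\bp
We first show that for every frame $(a,x,y)$,
\begin{equation}\label{eq:parallel}
m(a\bs x,a\bs y)=m(x,y).
\end{equation}
Put $x'=a\bs x$, $y'=a\bs y$ and $r=(x\vee y)\bs a$. By~\eqref{eq:residual}, the elements $r$ and $x'\bs y'$ are the top edges of the pair $(x\bs a,x\bs y)$. Hence the triple $(a,x,x\bs y)$ determines the triple $(r,x',x'\bs y')$. Conversely, by Lemma~\ref{lem:top}, the elements $r$ and $x'\bs y'$ almost determine $x\bs a$ and $x\bs y$, while $x\bs a$ and $x'$ almost determine $a$ and $x$. So the two triples have the same entropy.

We have $\II(a;x,y)=0$. We also have $\II(r;x',y')=0$, because the three top edges of $(a,x,y)$ form a generic family and the two of them other than $r$ almost determine $(x',y')$. As $\hh(a)=\hh(r)=c|a|$, it follows that $\hh(x,x\bs y)=\hh(x',x'\bs y')$. By~\eqref{eq:m} this proves~\eqref{eq:parallel}.

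Applying~\eqref{eq:parallel} repeatedly, we get $m(x_F\bs x_i,x_F\bs y)=m(x_i,y)$ for all $F\subset[k]$ and $i\notin F$. Put $\mathbf x=(x_1,\dots,x_k)$ and $y_i=x_{[i]}\bs y$, so that $y_0=y$ and we have to compute $\hh(y\mid\mathbf x,y_k)$. On the one hand,
$$
\hh(y\mid\mathbf x,y_k)\le\sum^k_{i=1}\hh(y_{i-1}\mid\mathbf x,y_i)\le\sum^k_{i=1}m(x_{[i-1]}\bs x_i,\,y_{i-1})=\sum^k_{i=1}m(x_i,y).
$$
On the other hand, let $t_1,\dots,t_k$ be the top edges of $\mathbf x$. They form a generic family. Since $\hh(y\mid\mathbf x)=c|y|=\hh(y_k)$, we obtain
$$
\hh(y\mid\mathbf x,y_k)=\hh(y\mid\mathbf x)-\hh(y_k\mid\mathbf x)=\II(\mathbf x;y_k)\ge\II(t_1,\dots,t_k;y_k)\ge\sum^k_{i=1}\II(t_i;y_k).
$$
For $F=[k]\setminus\{i\}$ we have $t_i=x_F\bs x_i$ and $y_k=t_i\bs(x_F\bs y)$. Hence $\II(t_i;y_k)=m(x_i,y)$ by~\eqref{eq:m}.
\ep

\section{Sampling from a random filter}\label{sec:filters}

In this section we fix $\beta\in\TT(S,N)$ such that $0<\beta<c$, and put
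$$
\kappa:=c-\beta.
$$

A \emph{random filter} is a sequence $\chi=(\chi_n)_n$ of $\Omega$-valued random variables whose laws have relative entropy $O(R_n)$ with respect to $\mu_\beta$. For a variable $X$, we denote by $\DD(\chi\mid X)$ the limit along $\omega$ of $R_n^{-1}$ times the expected relative entropy, with respect to $\mu_\beta$, of the conditional law of $\chi_n$ given $X_n$. We write $\DD(\chi)$ when $X$ is constant. These numbers are nonnegative, and the chain rule reads
\begin{equation}\label{eq:chain}
\DD(\chi\mid X,Y)=\DD(\chi\mid Y)+\II(X;\chi\mid Y).
\end{equation}
The KMS condition enters only through the following identity. If a random element $s\in\chi$ is a function of $X$, then
\begin{equation}\label{eq:KMS}
\DD(\chi\mid X)=\beta|s|+\DD(s^{-1}\chi\mid X)\ge\beta|s|.
\end{equation}
It holds for every $n$ before passing to the limit, because the homeomorphism $\chi\mapsto s^{-1}\chi$ maps $\mu_\beta|_{Z_s}$ to $e^{-\beta\ell(s)}\mu_\beta$. In particular, the join of a family $\mathbf s=(s_1,\dots,s_k)$ of random elements of $\chi$ is again a random element, and
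\begin{equation}\label{eq:lower}
\hh(\mathbf s)-\beta|s_{[k]}|\ge\hh(\mathbf s)-\DD(\chi\mid\mathbf s)=\hh(\mathbf s\mid\chi)-\DD(\chi).
\end{equation}

\begin{lemma}\label{lem:moment}
If $s\in\chi$ is generic and $w\le s$, then
$$
\hh(s\mid\chi,w)\le\kappa(|s|-|w|)+\DD(s^{-1}\chi\mid s).
$$
\end{lemma}

\bp
Assume first that $w=e$. By~\eqref{eq:chain} and~\eqref{eq:KMS},
\begin{equation}\label{eq:single}
\hh(s\mid\chi)-\DD(\chi)=\hh(s)-\DD(\chi\mid s)=\kappa|s|-\DD(s^{-1}\chi\mid s).
\end{equation}
Let $s^*$ be a copy of $s$ over $\chi$. Lemma~\ref{lem:extremal} and~\eqref{eq:lower}, applied to $(s,s^*)$, give $2\hh(s\mid\chi)-\DD(\chi)\le2\kappa|s|$. Subtracting~\eqref{eq:single} we get the claim.

In general write $s=wv$. The element $v\in w^{-1}\chi$ is generic by Lemma~\ref{lem:generic}, so
$$
\hh(s\mid\chi,w)\le\hh(v\mid w^{-1}\chi)\le\kappa|v|+\DD(s^{-1}\chi\mid v).
$$
As $s$ almost determines $v$, we have $\DD(s^{-1}\chi\mid v)\le\DD(s^{-1}\chi\mid s,v)=\DD(s^{-1}\chi\mid s)$.
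\ep

We call a random element $s$ \emph{tame} if the variables $\ell(s_n)/R_n$ are uniformly integrable along $\omega$, that is,
$$
\lim_{C\to+\infty}\lim_\omega R_n^{-1}\,\E\big(\ell(s_n);\ \ell(s_n)>CR_n\big)=0.
$$
Left and right divisors of tame elements are tame.

If $\DD(\chi)=0$, then every random element $s\in\chi$ satisfies
\begin{equation}\label{eq:count}
\hh(s\mid\chi)=\hh(s)-\beta|s|-\DD(s^{-1}\chi\mid s)\le\kappa|s|.
\end{equation}
We say that a family $\mathbf s=(s_1,\dots,s_k)$ of tame elements of $\chi$ is \emph{free in $\chi$} if
$$
\DD(\chi)=0\quad\text{and}\quad\hh(\mathbf s\mid\chi)=\kappa(|s_1|+\dots+|s_k|).
$$
A family is \emph{free}, or \emph{$\beta$-free}, if it is free in some random filter.

There is a free element that is not negligible. Namely, let $s_n$ be uniformly distributed on the set $\{t\in S\mid\ell(t)\le R_n\}$. By~\eqref{eq:Rn} and~\eqref{eq:Gibbs}, $s$ is generic of length $1$. Let $\chi=s\chi'$, where $\chi'_n$ has law $\mu_\beta$ and is independent of $s_n$. Then $\hh(s\mid\chi)=\kappa+\DD(\chi)$ by~\eqref{eq:single}, while $\hh(s\mid\chi)\le\kappa$ by Lemma~\ref{lem:moment}. Thus $s$ is free in $\chi$.

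\begin{lemma}\label{lem:free}
Let $\chi$ be a random filter with $\DD(\chi)=0$ and $\mathbf s=(s_1,\dots,s_k)$ be a family of tame elements of $\chi$.
\begin{enumerate}
\item[(i)] The join $s_{[k]}$ is tame.
\item[(ii)] If $\mathbf s$ is generic, then it is free in $\chi$ if and only if $\DD(\chi\mid\mathbf s)\le\beta\sum_i|s_i|$, and in this case equality holds.
\item[(iii)] If $\mathbf s$ is free in $\chi$, then each $s_i$ is generic and $\DD(s_i^{-1}\chi\mid s_i)=0$. The family remains free in $\chi$ if we omit some members or replace them by prefixes. Any two members form a frame.
\item[(iv)] If $\mathbf s$ is a frame that is free in $\chi$, then $(s_F\bs s_i)_{i\notin F}$ is free in $s_F^{-1}\chi$ for every $F\subset[k]$. Furthermore, if a variable $Y$ is almost determined by $\mathbf s$ and determines $s_{[k]}$, then $\II(\mathbf s;\chi\mid Y)=0$.
\end{enumerate}
\end{lemma}

\bp
(i) Let $u_i$ be equal to $s_i$ on the event $\ell(s_{[k]})>CR_n$ and to $e$ elsewhere. The limit probability of this event is at most $|s_{[k]}|/C$, so $|u_i|\to0$ as $C\to+\infty$. It remains to note that
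$$
\beta|u_{[k]}|\le\DD(\chi\mid\mathbf u)\le\hh(\mathbf u)\le c\sum_i|u_i|.
$$

(ii) We have $\hh(\mathbf s\mid\chi)=c\sum_i|s_i|-\DD(\chi\mid\mathbf s)$, and this is at most $\kappa\sum_i|s_i|$ by~\eqref{eq:count}.

(iii) By subadditivity and~\eqref{eq:count}, subfamilies are free. So we have equality in~\eqref{eq:count} for each $s_i$, which gives the first claim. If $w\le s_1$, then by Lemma~\ref{lem:moment},
$$
\hh(w,s_2,\dots,s_k\mid\chi)\ge\hh(\mathbf s\mid\chi)-\hh(s_1\mid\chi,w)\ge\kappa(|w|+|s_2|+\dots+|s_k|).
$$
Free pairs are frames by~\eqref{eq:lower} and Lemma~\ref{lem:extremal}.

(iv) By~(ii) and~\eqref{eq:KMS} we have
$$
\DD(s_F^{-1}\chi)\le\DD(s_F^{-1}\chi\mid(s_i)_{i\in F})=0\quad\text{and}\quad\DD(s_F^{-1}\chi\mid\mathbf s)=\beta\sum_{i\notin F}|s_i|.
$$
The family $(s_F\bs s_i)_{i\notin F}$ is a function of $\mathbf s$, it is generic by Lemma~\ref{lem:top}, and its members are tame by~(i). Hence it is free by~(ii). Finally, $\DD(\chi\mid\mathbf s,Y)=\DD(\chi\mid\mathbf s)=\beta|s_{[k]}|\le\DD(\chi\mid Y)$, and~\eqref{eq:chain} gives the last claim.
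\ep

The following lemma is a weak form of the modular law.

\begin{lemma}\label{lem:pullback}
Let $(x,y)$ be a free pair and $z\le x\bs y$. If $y\wedge xz$ is negligible, then so is $z$.
\end{lemma}

\bp
Let $(x,y)$ be free in $\chi$. Write $x\bs y=zz'$ and put $Y=(xz,y,z')$. As $(xz)z'=y(y\bs x)$, Lemma~\ref{lem:square} shows that $z'$ and $y\bs x$ almost determine $Y$. Hence $\hh(Y)\le c(|x|+|y|-|z|)$, and since $(x,y)$ is generic, $\hh(x\mid Y)\ge c|z|$. The element $x\bs y$ is generic, so $(x,y)$ almost determines $z$, and therefore also $Y$. As $Y$ determines $x\vee y$, Lemma~\ref{lem:free}(iv) gives
$$
\hh(x\mid\chi,Y)\ge c|z|.
$$

Let $x^*$ be a copy of $x$ over $(\chi,Y)$, and define $z^*$ by $x^*z^*=xz$. Put $g=x\wedge x^*$, $x=gp$ and $x^*=gp^*$. Then $|p|=|p^*|$ and $|z|=|z^*|$. By Lemma~\ref{lem:generic}, $p$ is generic and $x$ almost determines $g$. Hence
\begin{equation}\label{eq:pstar}
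\hh(p^*\mid\chi,Y,x,g)=\hh(x^*\mid\chi,Y,x)\ge c|z|.
\end{equation}
Since $pz=p^*z^*$ and $p\wedge p^*=e$, the pair $(p,p^*)$ is determined by $(z,z^*)$. Together with~\eqref{eq:pstar} this gives
$$
c|p|+c|z|\le\hh(p,p^*)\le2c|z|,
$$
so $|p|\le|z|$. On the other hand, by~\eqref{eq:pstar}, Lemma~\ref{lem:moment} and Lemma~\ref{lem:free}(iii),
$$
c|z|\le\hh(x^*\mid\chi,g)\le\kappa|p^*|\le\kappa|z|.
$$
As $\kappa<c$, we get $|z|=0$.
\ep

We call a family $(s_1,\dots,s_k)$ \emph{separated} if $s_i\wedge s_{[k]\setminus\{i\}}$ is negligible for every $i$. This property is preserved when we omit members or replace them by prefixes. Free pairs are separated, since they are frames.

\begin{proposition}\label{prop:frame}
Every free separated family is a frame.
\end{proposition}

\bp
We argue by induction on the size $k$ of the family $\mathbf s$, the case $k\le2$ being Lemma~\ref{lem:free}(iii). So let $k\ge3$ and assume that all proper subfamilies are frames. By~\eqref{eq:lower} and Lemma~\ref{lem:extremal} it suffices to show that the corners are negligible. The only corners that do not belong to a proper subfamily are
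$$
z=(s_F\bs s_i)\wedge(s_F\bs s_j),\quad\text{where}\ \ F=[k]\setminus\{i,j\}.
$$
After renumbering we may assume that $F=[k-2]$. Put $z_{k-2}=z$ and, going down, define
$$
z_{l-1}=(s_{[l-1]}\bs s_j)\wedge\big((s_{[l-1]}\bs s_l)z_l\big)\quad\text{for}\ \ l=k-2,\dots,1.
$$
Then $z_l\le s_{[l]}\bs s_j$ and $s_{[l-1]}z_{l-1}\le s_{[l]}z_l$. Hence $z_0\le s_j$ and $z_0\le s_Fz\le s_{F\cup\{i\}}$, so $z_0$ is negligible. The pairs $(s_{[l-1]}\bs s_l,\,s_{[l-1]}\bs s_j)$ are free by Lemma~\ref{lem:free}(iv), applied to the frame $(s_1,\dots,s_l,s_j)$. Lemma~\ref{lem:pullback} now shows, one step at a time, that $z_1,\dots,z_{k-2}$ are negligible.
\ep

We can now compare multiplicities with $\kappa$.

\begin{lemma}\label{lem:bounds}
Let $k\ge2$.
\begin{enumerate}
\item[(i)] If $(x_1,\dots,x_{k-1},y)$ is a free frame, then $\sum^{k-1}_{i=1}m(x_i,y)\le\kappa|y|$.
\item[(ii)] If $(x_1,\dots,x_k,y)$ is free, any $k$ of its members form a frame, and $y\le x_{[k]}$, then
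$$
\sum^{k-1}_{i=1}m(x_i,y)=\kappa|y|.
$$
\end{enumerate}
\end{lemma}

\bp
Put $Y=(x_1,\dots,x_{k-1},x_{[k-1]}\bs y)$. By Proposition~\ref{prop:additive} and Lemma~\ref{lem:free}(iv), the sum of the multiplicities equals $\hh(y\mid Y)=\hh(y\mid\chi,Y)\le\kappa|y|$. In case~(ii), $x_{[k-1]}\bs y$ is a prefix of the generic element $x_{[k-1]}\bs x_k$. So $Y$ is almost determined by $(x_1,\dots,x_k)$, and
$$
\hh(y\mid\chi,Y)\ge\hh(y\mid\chi,x_1,\dots,x_k)=\kappa|y|.\qedhere
$$
\ep

Finite breadth guarantees that the situation in~(ii) does arise.

\begin{lemma}\label{lem:stop}
Assume $S$ has breadth at most $d$. Let $y_0,\dots,y_d\in\chi$ be tame nonnegligible elements that are conditionally independent and identically distributed given some $W$. Then $(y_0,\dots,y_d)$ is not separated.
\end{lemma}

\bp
As $y_0$ is tame and not negligible, there is $\varepsilon>0$ such that the event $\ell(y_0)\ge\varepsilon R_n$ has limit probability $p>0$. By Jensen's inequality, the event that $\ell(y_i)\ge\varepsilon R_n$ for all $i$ has limit probability at least $p^{d+1}$. At every sample point one of the $y_i$ is a prefix of the join of the others. Hence $\sum_i|y_i\wedge\bigvee_{j\ne i}y_j|\ge\varepsilon p^{d+1}$.
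\ep

\section{Quantization of temperatures}\label{sec:main}

We are now ready for the main result. By Lemma~\ref{lem:breadth} and Remark~\ref{rem:QL}, it applies to every quasi-lattice ordered monoid with $d$ generators and every scale with trivial kernel.

\begin{thm}\label{thm:main}
Let $S$ be an LCM semigroup of breadth at most $d$ and $N$ be a proper scale on $S$. Then there is $b>0$ such that every $\beta\in(0,\beta_c)$ for which $C^*(S)$ has a $\sigma^N$-KMS$_\beta$-state is of the form
$$
\beta=\beta_c-jb,\quad j\in\{1,\dots,d-1\}.
$$
\end{thm}

There is nothing to prove if there are no such $\beta$. So assume that $c=\beta_c>0$ and fix $\beta_*\in\TT(S,N)\cap(0,c)$. We first extract the number $b$ from the state at $\beta_*$, and then show that the same number governs all smaller inverse temperatures.

Let $K$ be the largest integer such that all $\beta_*$-free families of size at most $K$ are separated. Then $K\ge2$. By taking $d+1$ copies of a nonnegligible free element over its filter, we get a free family which is not separated by Lemma~\ref{lem:stop}. Hence $K\le d$. Put
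$$
b:=\frac{c-\beta_*}{K-1}.
$$

\begin{lemma}\label{lem:b}
Every $\beta_*$-free pair satisfies $m(x,y)\le b|y|$. There is a $\beta_*$-free pair $(x,y)$, with the same law as $(y,x)$, such that $|y|>0$ and $m(x,y)=b|y|$.
\end{lemma}

\bp
Put $\kappa=c-\beta_*$. By Proposition~\ref{prop:frame}, all $\beta_*$-free families of size at most $K$ are frames. If $(x,y)$ is free in $\chi$, let $x_1,\dots,x_{K-1}$ be copies of $x$ over $(\chi,y)$. Then $(x_1,\dots,x_{K-1},y)$ is free in $\chi$, and Lemma~\ref{lem:bounds}(i) gives $(K-1)m(x,y)\le\kappa|y|$. This is the first claim.

Take a free family of size $K+1$ that is not separated. Replacing one of its members by a prefix, we get a family $(x_1,\dots,x_K,y)$, free in some $\chi$, such that $|y|>0$ and $y\le x_{[K]}$. Put $a=x_2\vee\dots\vee x_K$ and
$$
W=(\chi,x_2,\dots,x_K,a\bs y).
$$
As $a\bs y$ is a prefix of the generic element $a\bs x_1$, it is almost determined by $(x_1,\dots,x_K)$. Hence $\hh(y\mid W)=\kappa|y|$. Let $x$ be a copy of $y$ over $W$. Then $(x,y)$ has the same law as $(y,x)$, the family $(x,x_2,\dots,x_K,y)$ is free in $\chi$, and $y\le a\vee y=a\vee x$. By Lemma~\ref{lem:bounds}(ii),
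$$
m(x,y)+\sum^{K-1}_{i=2}m(x_i,y)=\kappa|y|=(K-1)b|y|.
$$
Each of the $K-1$ terms on the left is at most $b|y|$, so $m(x,y)=b|y|$.
\ep

Fix such a pair. Multiplying the numbers $R_n$ by a constant, we may assume that $|x|=|y|=1$; condition~\eqref{eq:Rn} will not be needed again. We call any pair with the same law as $(x,y)$ a \emph{line}. Thus, a line $(x,y)$ is a frame with $m(x,y)=m(y,x)=b$. Whatever other variables are present, we can adjoin a random filter in which a given line is $\beta_*$-free, by sampling it conditionally on the line. In particular, Lemma~\ref{lem:pullback} applies to lines.

\begin{lemma}\label{lem:line}
If $(x,y)$ is a line and $w\le y$, then $(x,w)$ is a frame,
$$
m(x,w)\le b|w|\quad\text{and}\quad\hh(y\mid x,x\vee y,w)\le b(1-|w|).
$$
\end{lemma}

\bp
Let $(x,y)$ be $\beta_*$-free in $\chi$. Then so is $(x,w)$, which gives the first two claims.

Write $y=wv$ and $u=w\bs x$. The element $u$ is generic of length $1$ by Lemma~\ref{lem:top}. The family $(x,w,v)$ is generic, since it determines $(x,y)$ and has the same total length. It follows that $(u,v)$ is generic. By Lemma~\ref{lem:free}, both elements are tame and $\DD(w^{-1}\chi)=0$. Since $y$ almost determines $w$,
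$$
\DD(w^{-1}\chi\mid u,v)\le\DD(w^{-1}\chi\mid x,y,w)=\beta_*(2-|w|)=\beta_*(|u|+|v|).
$$
So $(u,v)$ is $\beta_*$-free in $w^{-1}\chi$ by Lemma~\ref{lem:free}(ii). As $x\vee y=w(u\vee v)$, we conclude that $\hh(y\mid x,x\vee y,w)\le m(u,v)\le b|v|$.
\ep

Now take $\beta\in\TT(S,N)$ with $0<\beta<\beta_*$. From this point on the symbol $\DD$ and the word ``free'' refer to $\beta$, and
$$
\kappa=c-\beta>b.
$$
Our first task is to show that a line fits into a random filter at the new temperature.

\begin{lemma}\label{lem:transfer}
Let $(x,y)$ be a line and $\chi=(x\vee y)\chi'$, where $\chi'_n$ has law $\mu_\beta$ and is independent of $(x_n,y_n)$. Let $y'$ be a copy of $y$ over $(\chi,x)$. Then $(x,y,y')$ is free in $\chi$ and separated.
\end{lemma}

\bp
Put $\delta=\DD(x^{-1}\chi\mid x)$, which by symmetry equals $\DD(y^{-1}\chi\mid y)$. We have $\DD(\chi\mid x,y)=2\beta$ and $\DD(\chi\mid x)=\beta+\delta$, so $\hh(y\mid\chi,x)=c-(\beta-\delta)=\kappa+\delta$. By Lemma~\ref{lem:moment}, $\hh(y\mid\chi)\le\kappa+\delta$. Hence $\hh(x\mid\chi)=\hh(y\mid\chi)=\kappa+\delta$, and any $j$ of the elements $x,y,y'$ have joint entropy $j(\kappa+\delta)$ given $\chi$. Identity~\eqref{eq:single} gives $\DD(\chi)=2\delta$. So we have to prove that the triple is separated and that $\delta=0$.

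For any two of the three elements, the right hand side of~\eqref{eq:lower} equals $2\kappa$. By Lemma~\ref{lem:extremal}, they form a frame.

Let $(p,q,r)$ be an ordering of the triple such that $x\in\{p,q\}$. Then $(p,q)$ is a line. Put $w=q\wedge(p\vee r)$. As $p\bs w$ is a prefix of the generic element $p\bs r$, it is almost determined by $(p,r)$. Hence, by Lemma~\ref{lem:line},
$$
\hh(w\mid p,r)\le\hh(w\mid p,p\bs w)=m(p,w)\le b|w|.
$$
Using Lemma~\ref{lem:moment} we get
$$
\kappa+\delta=\hh(q\mid\chi,p,r)\le\hh(w\mid p,r)+\hh(q\mid\chi,w)\le b|w|+\kappa(1-|w|)+\delta.
$$
Since $b<\kappa$, this forces $|w|=0$. Any of the three elements can be taken as $q$, so the triple is separated.

Next, consider the corner $z=(p\bs q)\wedge(p\bs r)$. We have $q\wedge pz\le w$, so $z$ is negligible by Lemma~\ref{lem:pullback}, applied to the line $(p,q)$. Any of the three elements can be taken as $p$, so all corners of the triple are negligible. For the triple, the right hand side of~\eqref{eq:lower} equals $3\kappa+\delta$, while the left hand side is at most $3\kappa$ by Lemma~\ref{lem:extremal}. Thus $\delta=0$.
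\ep

The pair $(y,y')$ in this lemma need not be a line. The next lemma shows that its multiplicities can nevertheless be controlled. The idea is that two points of a line chosen at random span the same line.

\begin{lemma}\label{lem:transitive}
Assume $(x,y)$ is a line and $(x,y,w)$ is free and separated. Then
$$
m(y,w)\le m(x,w).
$$
\end{lemma}

\bp
Let $(x,y,w)$ be free in $\chi$. It is a frame by Proposition~\ref{prop:frame}. Put $L=x\vee y$ and $W=(\chi,x,L,w)$. By Lemma~\ref{lem:free}(iv) and genericity,
$$
\hh(y\mid W)=\hh(y\mid x,L,w)=\hh(y\mid x,L)=b.
$$
Let $y^*$ be a copy of $y$ over $W$. Then $x\vee y^*=L$ and $b=\hh(y^*\mid\chi,x,y,w)\le\hh(y^*\mid x,y)\le\hh(y^*\mid x,L)=b$. Hence
\begin{equation}\label{eq:ystar}
\hh(x,y,y^*)=2c+b\quad\text{and}\quad\II(y^*;\chi,w\mid x,y)=0.
\end{equation}
In particular, $\II(w;x,y,y^*)=0$.

Let us show that $y\vee y^*$ has the same length as $L$. The element $g=y\wedge y^*$ is almost determined by $y$, so by Lemma~\ref{lem:line},
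$$
b=\hh(y^*\mid W,y,g)\le\hh(y^*\mid x,L,g)\le b(1-|g|).
$$
Thus $g$ is negligible. Put $\lambda=|y\vee y^*|\le2$. By~\eqref{eq:pair} and~\eqref{eq:Gibbs},
\begin{align*}
2c+b&\le\hh(y,y^*)+\hh(L\mid y,y^*)+\hh(x\mid y,L)\\
&\le2c(\lambda-1)+c(2-\lambda)+b=c\lambda+b.
\end{align*}
Therefore $\lambda=2$ and $\hh(y,y^*)=2c$. It follows that $(y,y^*,w)$ is generic. By~\eqref{eq:ystar},
$$
\DD(\chi\mid y,y^*,w)\le\DD(\chi\mid x,y,y^*,w)=\DD(\chi\mid x,y,w)=\beta(2+|w|),
$$
so this family is free in $\chi$.

It is also separated. Indeed, $w\wedge(y\vee y^*)\le w\wedge L$ is negligible. The element $v=y\wedge(y^*\vee w)$ satisfies
$$
v\le(y^*\vee x)\wedge(y^*\vee w)=y^*z,
$$
where $z$ is a corner of the frame $(x,y^*,w)$. So $|v\vee y^*|=1$. But $(v,y^*)$ is a free pair, hence a frame, and $|v\vee y^*|=|v|+1$. Thus $v$ is negligible, and by symmetry so is $y^*\wedge(y\vee w)$.

By Proposition~\ref{prop:frame}, $(y,y^*,w)$ is a frame. The pairs $(y,w)$ and $(y^*,w)$ have the same law. Using Proposition~\ref{prop:additive} twice, and the equality $\II(w;x,y,y^*)=0$ in the second step, we get
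\begin{align*}
2m(y,w)&=\hh(w\mid y,y^*,y\vee y^*\vee w)=\hh(w\mid x,y,y^*,y\vee y^*\vee w)\\
&\le\hh(w\mid x,y,L\vee w)=m(x,w)+m(y,w).\qedhere
\end{align*}
\ep

\bp[Proof of Theorem~\ref{thm:main}]
Let $0<\beta<\beta_*$ be as above, and let $x$, $y$ and $\chi$ be as in Lemma~\ref{lem:transfer}. Take copies $y_0,\dots,y_d$ of $y$ over $(\chi,x)$. Then the family
$$
(x,y_0,\dots,y_d)
$$
is free in $\chi$, each pair $(x,y_i)$ is a line, and each triple $(x,y_i,y_j)$ with $i\ne j$ is separated. Let $k$ be the largest integer such that any $k$ members of this family are separated, and therefore form a frame. By Lemma~\ref{lem:stop} we have $2\le k\le d$. Lemma~\ref{lem:bounds}(i), applied to $(y_1,\dots,y_{k-1},x)$, gives
$$
(k-1)b\le\kappa.
$$

By the choice of $k$, there are distinct members $p_1,\dots,p_k,q$ of the family such that $w=q\wedge p_{[k]}$ is not negligible. By Lemma~\ref{lem:bounds}(ii),
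$$
\kappa|w|=\sum^{k-1}_{i=1}m(p_i,w).
$$
If $x\in\{p_i,q\}$, then $(p_i,q)$ is a line, and $m(p_i,w)\le b|w|$ by Lemma~\ref{lem:line}. Otherwise $(x,p_i)$ and $(x,q)$ are lines and $(x,p_i,w)$ is free and separated, so $m(p_i,w)\le m(x,w)\le b|w|$ by Lemmas~\ref{lem:transitive} and~\ref{lem:line}. Therefore $\kappa\le(k-1)b$, and we conclude that $c-\beta=(k-1)b$.

Since $c-\beta_*=(K-1)b$, we have proved that
$$
\TT(S,N)\cap(0,\beta_*]\subset\{c-b,\dots,c-(d-1)b\}.
$$
In particular, the set on the left has at most $d-1$ elements for every $\beta_*\in\TT(S,N)\cap(0,c)$. Hence $\TT(S,N)\cap(0,c)$ is finite, and it remains to take its largest element as $\beta_*$.
\ep

If a state exists far enough below $\beta_c$, the progression has to pass through the origin.

\begin{corollary}\label{cor:Wallach}
In the setting of Theorem~\ref{thm:main}, assume there is a KMS$_\beta$-state with $0<\beta\le\beta_c/2$. Then $\beta_c=nb$ for an integer $n\le2(d-1)$, and $\TT(S,N)$ is contained in the Wallach set
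$$
\{0,b,\dots,(n-1)b\}\cup[nb,+\infty).
$$
\end{corollary}

\bp
The law of the intersection of two independent filters with law $\mu_\beta$ satisfies~\eqref{eq:mu} for $2\beta$. Hence both $\beta_c-\beta$ and $\beta_c-2\beta$ lie in $b\Z$, and then so does $\beta_c$. Finally, $\beta_c\le2(\beta_c-\beta)\le2(d-1)b$.
\ep

\begin{example}\label{ex:nets}
Let us show that in general $\beta/\beta_c$ can be irrational. For $p\ge1$, let $S_p$ be the monoid with generators $x_u,y_u,z_u$, $u\in\Z/p\Z$, and relations
$$
x_ux_v=y_vy_w=z_wz_u\quad\text{for}\ \ u+v+w=0.
$$
Let $\log N$ be the word length.

We use the following criterion, see~\cite[Proposition~II.4.16]{DDGKM}. Consider a monoid given by length-preserving relations $f(f\bs g)=g(g\bs f)$, at most one for each pair of distinct generators $f$ and $g$. Assume that for all distinct generators $f,g,h$ the words $(f\bs g)\bs(f\bs h)$ and $(g\bs f)\bs(g\bs h)$ are either equal or both undefined. Then the monoid is right LCM, and two distinct generators have a common upper bound only if there is a relation for them.

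In our case $f\bs g$ is defined when $f$ and $g$ have different letters, and then it is a generator with the same letter as $f$. So $(f\bs g)\bs(f\bs h)$ is defined exactly when $f\bs g=f\bs h$, that is, when $\{f,g,h\}=\{x_u,y_v,z_w\}$ with $u+v+w=0$, and in this case it is empty. Hence $S_p$ is right LCM. Interchanging the letters $y$ and $z$ defines an anti-automorphism, so $S_p$ is an LCM semigroup.

Forgetting the indices gives a homomorphism $\pi\colon S_p\to S_1=\langle x,y,z\mid x^2=y^2=z^2\rangle$. Each relation of $S_1$ lifts to a bijection between the lifts of its two sides, and different lifts of one word have no common upper bound. So for any word of length $j$ representing $t\in S_1$, its $p^j$ lifts represent the elements of $\pi^{-1}(t)$, each exactly once. Every element of $S_1$ is uniquely the product of a power of the central element $x^2$ and a word without equal neighbouring letters. It follows that $\beta_c=\log(2p)$.

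Now choose $u_1,u_2,\dots$ independently and uniformly, and let $\chi$ be the filter of all prefixes of the elements $x_{u_1}\cdots x_{u_n}$. If $s\in S_p$ has length $j$, then $x^n=\pi(s)t$ for all large $n$, with $t$ of length $n-j$. So exactly $p^{n-j}$ of the $p^n$ elements of $\pi^{-1}(x^n)$ have $s$ as a prefix, and $s\in\chi$ with probability $p^{-j}$. Thus $\beta=\log p$ is a subcritical inverse temperature for $p\ge2$. For $p=3$ we get $\beta/\beta_c=\log3/\log6$.
\hfill$\diamondsuit$
\end{example}

\begin{example}\label{ex:partitions}
Theorem~\ref{thm:main} does not extend to finitely generated right LCM semigroups. The underlying lattices in the following example are the trimmed partition lattices, see~\cite{Hop}.

For a partition $s$ of $\N=\{1,2,\dots\}$, let $\rho(s)$ be the sum of $\#B-1$ over its blocks $B$. Fix $n\ge2$, and let $S$ be the set of partitions such that $\rho(s)<\infty$ and all blocks with more than one element lie in $\{1,\dots,n+\rho(s)\}$. We identify $s$ with the surjection $\N\to\N$ that numbers the blocks in the order of their least elements, and put $st:=t\circ s$. Then $S$ is a left cancellative monoid and $\rho$ is additive. We have $s\le t$ if and only if $t$ is coarser than $s$, and the finest common coarsening of two elements of $S$ lies in $S$. So $S$ is right LCM. Every $s\ne e$ divides $\{1,\dots,n+\rho(s)\}$ into $n$ blocks and therefore merges two of the numbers $1,\dots,n+1$. Hence $S$ is generated by its finitely many elements with $\rho=1$.

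Let $\log N=\rho$. The number of elements with $\rho(s)=j$ is the number of partitions of a set of size $n+j$ into $n$ blocks, so $\beta_c=\log n$. Colour the natural numbers independently and uniformly with $k$ colours. The partitions in $S$ with monochromatic blocks form a filter, which contains a given $s$ with probability $k^{-\rho(s)}$. Therefore
$$
\log2,\ \log3,\ \dots,\ \log(n-1)
$$
are subcritical inverse temperatures. For $n=5$, the distances $\log(5/4)$ and $\log(5/3)$ from two of them to $\beta_c$ are incommensurable.
\hfill$\diamondsuit$
\end{example}

\end{document}
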